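\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsfonts,amsthm,mathrsfs,amssymb}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EZ}{\mathbb{Z}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}

\title[Local list sizes and the iterated logarithm]{Local list sizes in triangle-free graphs\\ and the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a triangle-free graph of large maximum degree $\Delta$ can be coloured from any lists in which each vertex $v$ has at least $(1+\eps)\deg(v)/\log\deg(v)+\log^*\Delta$ colours. The additive term is asymptotically best possible, even for bipartite graphs. All earlier local versions of Molloy's theorem required lists of size $\Omega(\log\Delta)$. We also show that no dependence on $\Delta$ is needed when the lists are initial segments of the positive integers. These results strengthen both main theorems of Davies, de Joannis de Verclos, Kang and Pirot, and answer two questions of Davies, Kang, Pirot and Sereni. The first also holds for correspondence colouring.
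\end{abstract}

\maketitle

\section{Introduction}

Forbidding triangles saves a logarithmic factor over greedy colouring. Johansson~\cite{Joh96} proved that triangle-free graphs of maximum degree $\Delta$ have list chromatic number $O(\Delta/\log\Delta)$. Molloy~\cite{Mol19} lowered the bound to $(1+o(1))\Delta/\log\Delta$, and Bernshteyn~\cite{Ber19} extended this to correspondence colouring.

Bonamy, Kelly, Nelson and Postle~\cite{BKNP22} studied local forms of such bounds, in which the size of each list is governed by the degree of its own vertex. A local form with Molloy's constant is due to Davies, de Joannis de Verclos, Kang and Pirot~\cite[Thm.~1]{DJKP20}. They showed that for fixed $\eps>0$ and large $\Delta$ it is enough to have
\begin{equation}\label{eq:old}
|L(v)|\ge(1+\eps)\max\left\{\frac{\deg(v)}{\log\deg(v)},\,\frac{\delta}{\log\delta}\right\}
\end{equation}
for every vertex $v$, where $\delta=(192\log\Delta)^{2/\eps}$. They also showed that $\delta$ cannot be a constant, using bipartite graphs whose maximum degree is a tower of exponentials of height about $\delta$.

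Later work refined the sufficient condition. Davies, Kang, Pirot and Sereni~\cite{DKPS} obtained list sizes of the form $(1+\eps)d/\log(d/\log\Delta)$, where $d$ is the larger of $\deg(v)$ and a constant multiple of $\log\Delta$. Hurley and Pirot~\cite{HP21} obtained a similar bound, with an explicit error term, by a counting argument. All these results need every list to have size $\Omega(\log\Delta)$. The concluding section of~\cite{DKPS} asks for the best minimum list size, as a function of $\Delta$, in a theorem of this kind. We show that it is governed by the iterated logarithm $\log^*\Delta$, the number of times one must take the logarithm of $\Delta$ to reach a value at most $1$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ the following holds for all large enough $\Delta$. If $G$ is a triangle-free graph of maximum degree at most $\Delta$ and $L$ is a list assignment with
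\[
|L(v)|\ge(1+\eps)\frac{\deg(v)}{\log\deg(v)}+\log^*\Delta
\]
for all $v\in V(G)$, then $G$ has a proper $L$-colouring.
\end{theorem}

\noindent
The coefficient $1$ of $\log^*\Delta$ cannot be lowered, even if $G$ is bipartite and $1+\eps$ is replaced by an arbitrarily large constant (Proposition~\ref{prop:necessary}). We prove Theorem~\ref{thm:main} in a stronger form (Theorem~\ref{thm:mainDP}) that covers correspondence colouring and replaces $\Delta$ by the largest degree of a neighbour of $v$.

To compare with~\eqref{eq:old}, let $m_C(\Delta)$ be the least integer $m$ such that every triangle-free graph of maximum degree at most $\Delta$ is $L$-colourable whenever $|L(v)|\ge\max\{C\deg(v)/\log\deg(v),\,m\}$ for all $v$.

\begin{corollary}\label{cor:threshold}
For every fixed $C>1$, as $\Delta\to\infty$,
\[
(1-o(1))\log^*\Delta\le m_C(\Delta)\le\left(\frac{C}{C-1}+o(1)\right)\log^*\Delta .
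\]
In particular, for fixed $\eps$ the optimal cutoff $\delta$ in~\eqref{eq:old} has order $\log^*\Delta\cdot\log\log^*\Delta$.
\end{corollary}

Our second result concerns lists of the form $\{1,\dots,q(v)\}$. Davies, Kang, Pirot and Sereni also asked whether the minimum list size condition in their theorem for such lists~\cite[Thm.~9]{DKPS} could be avoided or significantly reduced. Its dependence on $\Delta$ can be removed altogether.

\begin{theorem}\label{thm:nested}
For every $\eps>0$ there is $\delta$ such that every triangle-free graph $G$ has a proper colouring $\varphi\colon V(G)\to\EZ^+$ with
\[
\varphi(v)\le(1+\eps)\max\left\{\frac{\deg(v)}{\log\deg(v)},\,\frac{\delta}{\log\delta}\right\}
\]
for all $v\in V(G)$.
\end{theorem}

\noindent
Assigning the interval $[j-1,j)$ to the $j$th colour class recovers the local fractional colouring theorem of~\cite[Thm.~2]{DJKP20}. So that theorem holds without the fractional relaxation.

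The proofs start from Rosenfeld's counting method~\cite{Ros20}, as applied to triangle-free graphs by Hurley and Pirot~\cite{HP21} (see also~\cite{BBCK23,Mar21}). There one shows that few neighbours of a vertex $w$ are short of available colours, resamples the other neighbours, and applies a coupon collector estimate like that of Molloy~\cite{Mol19}. This breaks down on edges whose ends have exponentially different degrees, and we add three ingredients to handle them. First, we group the vertices into about $\log^*\Delta$ layers, and insist that a vertex loses at most one colour to its far larger neighbours in each layer. This is similar in spirit to frugal colouring~\cite{HMR97}. Second, we let $w$ take a colour by uncolouring its far smaller neighbours that are in the way. Third, we replace the usual induction on the number of vertices by a sequence of nested maximisations, which shows that these neighbours can be coloured again.

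Two constants remain undetermined. We do not improve the leading constant $1$ in front of $\deg(v)/\log\deg(v)$; doing so would improve Shearer's bound~\cite{She83} on the Ramsey numbers $R(3,k)$. Also, the two bounds in Corollary~\ref{cor:threshold} meet only as $C\to\infty$. We explain an obstacle to closing this gap at the end of the paper.

\subsection{Structure of the paper}

Section~\ref{sec:transversal} contains a lemma on independent transversals. In Section~\ref{sec:layers} we define the layers and state our main technical result (Theorem~\ref{thm:technical}). Its proof consists of a local inequality, given in Section~\ref{sec:local}, and a descent argument, given in Section~\ref{sec:descent}. We deduce Theorems~\ref{thm:main} and~\ref{thm:nested} and Corollary~\ref{cor:threshold} in Section~\ref{sec:list}. The matching lower bound is in Section~\ref{sec:necessary}.

\subsection{Notation and preliminaries}

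Graphs are finite and logarithms are natural. We read $d/\log d$ as $0$ when $d\in\{0,1\}$. For a real function $p$ and a set $Q$ we write $p(Q)=\sum_{q\in Q}p(q)$.

We use the language of correspondence colouring, due to Dvo\v{r}\'ak and Postle~\cite{DP18}. A \emph{cover} $\sH=(L,H)$ of $G$ consists of pairwise disjoint finite lists $L(v)$, $v\in V(G)$, whose elements are called \emph{colours}, and a graph $H$ on the set of all colours. Every edge of $H$ joins $L(u)$ to $L(v)$ for some $uv\in E(G)$, and the edges between any two lists form a matching. (Unlike in~\cite{Ber19,DJKP20}, there are no edges inside a list.) An \emph{$\sH$-colouring} is an independent set of $H$ with exactly one colour from each list. A list assignment gives a cover by making the lists disjoint and joining equal colours at adjacent vertices.

\section{An independent transversal lemma}\label{sec:transversal}

Our extra constraints will make the colours in a neighbourhood slightly dependent. The next lemma says that this barely changes the probability of avoiding a given set of colours. Its proof is a standard use of the counting method, cf.~Wanless and Wood~\cite{WW22}. An \emph{independent transversal} of a family of disjoint vertex sets is an independent set consisting of one vertex from each.

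\begin{lemma}\label{lem:avoid}
Let $0<\eta\le1/6$, and let $A$ be a graph whose vertex set is partitioned into non-empty independent sets $X_1,\dots,X_n$. Put $p(c)=1/|X_j|$ for $c\in X_j$, and let $Q\subseteq V(A)$. Suppose that $p(N_A(c))\le\eta$ for all $c$ and $p(Q\cap X_j)\le\eta$ for all $j$. Then the proportion of independent transversals that avoid $Q$ is at least $\exp\big(-p(Q)/(1-4\eta)\big)$.
\end{lemma}

\begin{proof}
Fix $Q'\subseteq Q$. For $J\subseteq\{1,\dots,n\}$ let $z(J)$ count the independent transversals of $(X_j\setminus Q')_{j\in J}$, so that $z(\varnothing)=1$. We show by induction on $|J|$ that
\begin{equation}\label{eq:ratio}
z(J)\ge(1-3\eta)|X_j|\,z(J\setminus\{j\})\qquad\text{for all }j\in J.
\end{equation}
Write $J'=J\setminus\{j\}$. A vertex $c'\in X_i$ with $i\in J'$ lies in at most $z(J'\setminus\{i\})$ of the transversals counted by $z(J')$, and by induction this is at most $2p(c')z(J')$. Hence each $c\in X_j\setminus Q'$ extends at least $(1-2\eta)z(J')$ of them. There are at least $(1-\eta)|X_j|$ such $c$, which proves~\eqref{eq:ratio}.

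Now let $q\in Q\setminus Q'$. By~\eqref{eq:ratio}, among the independent transversals that avoid $Q'$, the proportion that also avoid $q$ is at least
\[
1-\frac{p(q)}{1-3\eta}\ge\exp\left(-\frac{p(q)}{1-3\eta-p(q)}\right)\ge\exp\left(-\frac{p(q)}{1-4\eta}\right).
\]
Here we used $1-x\ge e^{-x/(1-x)}$ and $p(q)\le\eta$. The lemma follows by adding the elements of $Q$ to $Q'$ one at a time.
\end{proof}

\section{Layers and auxiliary conflicts}\label{sec:layers}

Fix $0<\eta\le1/50$, and let $k_0$ be sufficiently large in terms of $\eta$. We use without comment inequalities that hold for all numbers at least $k_0$. Put
\[
\theta=\eta^2/6,\qquad t_0=k_0,\qquad t_{i+1}=\exp(t_i^\theta).
\]
The numbers $z_i=\theta t_i^\theta/2$ satisfy $z_0>1$ and $z_{i+1}=(\theta/2)e^{2z_i}\ge e^{z_i}$. So the sequence $(t_i)$ is increasing, and since $t_i\ge z_i$ we have
\begin{equation}\label{eq:tower}
\log^*t_i\ge i+1 .
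\end{equation}

Given a graph $G$ and a function $k\colon V(G)\to\EZ_{\ge k_0}$, define the \emph{layers}
\[
V_i=\{v\in V(G):t_i\le k(v)<t_{i+1}\},\qquad i\ge0,
\]
and write
\[
u\prec v\quad\text{if}\quad k(u)^\eta\le\log k(v).
\]
Note that $u\prec v$ implies $k(u)^2\le k(v)$. Let $h(u)$ be the number of layers that contain a neighbour $v$ of $u$ with $u\prec v$.

\begin{theorem}\label{thm:technical}
Let $G$ be a triangle-free graph, let $k\colon V(G)\to\EZ_{\ge k_0}$, and let $\sH=(L,H)$ be a cover of $G$. Suppose that for all $v\in V(G)$,
\[
\deg(v)\le(1-20\eta)k(v)\log k(v)\qquad\text{and}\qquad|L(v)|\ge k(v)+h(v).
\]
Then $G$ has at least $\prod_{v\in V(G)}k(v)^{4\eta}$ distinct $\sH$-colourings.
\end{theorem}

Until the end of Section~\ref{sec:descent}, we fix $G$, $k$ and $\sH$ as in this theorem. For a colour $c\in L(v)$ let
\[
D(c)=\{u\in N_G(v):u\prec v\text{ and $c$ has an $H$-neighbour in $L(u)$}\}.
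\]
Let $A$ be the graph on the colours in which $c\in L(v)$ and $c'\in L(v')$ are adjacent if $v$ and $v'$ are distinct vertices of the same layer and $D(c)\cap D(c')\ne\varnothing$. Discarding a few colours makes $A$ very sparse.

\begin{lemma}\label{lem:prune}
We can delete colours from $\sH$ so that the following hold for all $i\ge0$, $v\in V_i$ and $c\in L(v)$, with $D(c)$ and $A$ defined from the resulting cover.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:size} $(1-\eta)k(v)+h(v)\le|L(v)|\le k(v)\log k(v)$.
\item\label{it:shadow} $\sum_{u\in D(c)}k(u)^{-2}\le\eta\log k(v)$.
\item\label{it:degree} $\deg_A(c)\le t_i^\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
First trim each list to exactly $k(v)+h(v)$ colours. As $h(v)\le\deg(v)$, this gives the upper bound in~\ref{it:size}. A neighbour $u$ of $v$ lies in $D(c)$ for at most $|L(u)|$ colours $c\in L(v)$, so
\[
\sum_{c\in L(v)}\sum_{u\in D(c)}k(u)^{-2}\le\sum_{u\in N_G(v)}\frac{\log k(u)}{k(u)}\le\eta^2k(v)\log k(v).
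\]
Thus at most $\eta k(v)$ colours of $L(v)$ violate~\ref{it:shadow}. Delete these, for all $v$ simultaneously. The sets $D(c)$ can only shrink, so~\ref{it:size} and~\ref{it:shadow} now hold.

A vertex $u$ lies in $D(c')$ for at most $\deg(u)|L(u)|\le k(u)^3$ colours $c'$ in total. Every $u\in D(c)$ has $k(u)\le(\log k(v))^{1/\eta}$. Hence by~\ref{it:shadow},
\[
\deg_A(c)\le\sum_{u\in D(c)}k(u)^3\le(\log k(v))^{5/\eta}\sum_{u\in D(c)}k(u)^{-2}\le(\log t_{i+1})^{6/\eta}=t_i^\eta.\qedhere
\]
\end{proof}

From now on $\sH$ is the cover given by Lemma~\ref{lem:prune}. A \emph{partial colouring} is a set $\sigma$ of colours, at most one from each list, that is independent in both $H$ and $A$. Its \emph{holes} are the vertices whose lists it misses. For a hole $x$, let $L_\sigma(x)$ be the set of colours in $L(x)$ with no neighbour in $\sigma$ in either $H$ or $A$.

The purpose of $A$ is the following fact.

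\begin{description}
\item[Fact] For every partial colouring $\sigma$ and vertex $u$, at most $h(u)$ colours of $L(u)$ are $H$-adjacent to the colour in $\sigma$ of some vertex $v$ with $u\prec v$.
\end{description}

\noindent
Indeed, $\sigma$ is independent in $A$, so each layer supplies at most one colour $c\in\sigma$ with $u\in D(c)$. Such a colour has just one $H$-neighbour in $L(u)$.

\section{A local analysis of partial colourings}\label{sec:local}

For $S\subseteq V(G)$ and a set $P$ of colours, let $Z(S,P)$ be the number of partial colourings that contain $P$ and whose set of holes is exactly $S$. We weight the holes by setting
\[
\ell_S=\prod_{x\in S}k(x)^{4\eta}\qquad\text{and}\qquad y(S,P)=\ell_S\,Z(S,P).
\]
For a vertex $w$ let
\[
U(w)=\{x\in V(G):w\not\prec x\}=\{x\in V(G):\log k(x)<k(w)^\eta\}.
\]
The next lemma says that a hole $w$ can be filled at the price of opening holes far below it, up to an error term with a very small coefficient.

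\begin{lemma}\label{lem:local}
Let $w\in S\subseteq V(G)$, and write $\kappa=k(w)$ and $S'=S\setminus\{w\}$. Let $P$ be a set of colours, at most $\kappa^\eta$ of which belong to vertices of $U(w)$. Then
\[
y(S,P)\le\frac14\sum_{c\in L(w)}\max_{T\subseteq D(c)}y(S'\cup T,P\cup\{c\})
+e^{-\sqrt\kappa}\max_{T\subseteq U(w)}y(S\cup T,P).
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of partial colourings counted by $Z(S,P)$, and let $M=\max_{T\subseteq U(w)}y(S\cup T,P)$. Let $V_i$ be the layer of $w$ and put $a=t_i^\eta$. Every $x\in V_i$ has $\log k(x)<t_i^\theta\le a\le\kappa^\eta$. In particular $V_i\subseteq U(w)$ and $\log\kappa\le a$.

Let $R$ be the set of neighbours of $w$ in $U(w)\setminus S$ that have no colour in $P$. Split it into $R^-=\{x\in R:x\prec w\}$ and $R^+=R\setminus R^-$, so that
\begin{equation}\label{eq:Rplus}
k(x)^\eta>\log\kappa\qquad\text{for all }x\in R^+.
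\end{equation}
Given $\sigma\in\Omega$, let $\tau$ be obtained from $\sigma$ by uncolouring $R$. Call $x\in R$ \emph{poor} if $|L_\tau(x)|<2k(x)^{2\eta}$. Call $\sigma$ \emph{bad} if one of the following holds, and \emph{good} otherwise.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} At least $\eta\kappa$ vertices of $R^+$ are poor.
\item\label{B2} The sum of $\log k(x)$ over the poor $x\in R^-$ is at least $\eta\kappa\log\kappa$.
\item\label{B3} At least $\eta\kappa/a$ colours of $\sigma\setminus P$ have an $A$-neighbour in $L(w)$.
\end{enumerate}
Each $\sigma\in\Omega$ contributes $\ell_S$ to $y(S,P)$. We bound the contribution of the bad $\sigma$ by the second term in the lemma, and that of the good $\sigma$ by the first.

\medskip\noindent\emph{Step 1: bad colourings.}
Let $T\subseteq R$. Uncolouring $T$ does not change $\tau$, and the colour of each $x\in T$ lies in $L_\tau(x)$. So there are at most $Z(S\cup T,P)\prod_{x\in T}2k(x)^{2\eta}$ members of $\Omega$ in which all of $T$ is poor. They contribute at most
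\begin{equation}\label{eq:poor}
M\prod_{x\in T}2k(x)^{-2\eta}.
\end{equation}

For~\ref{B1}, sum~\eqref{eq:poor} over the subsets of $R^+$ of size $r=\lceil\eta\kappa\rceil$. By~\eqref{eq:Rplus} and $|R|\le\kappa\log\kappa$, the result is at most
\[
M\left(\frac{e\kappa\log\kappa}{r}\cdot\frac{2}{(\log\kappa)^2}\right)^r\le M\left(\frac{2e}{\eta\log\kappa}\right)^r\le Me^{-\eta\kappa}.
\]

For~\ref{B2}, sum~\eqref{eq:poor} over the $T\subseteq R^-$ with $\sum_{x\in T}\log k(x)\ge\eta\kappa\log\kappa$. The result is at most
\[
Me^{-\eta^2\kappa\log\kappa}\sum_{T\subseteq R^-}\prod_{x\in T}2k(x)^{-\eta}
\le Me^{-\eta^2\kappa\log\kappa}(1+2k_0^{-\eta})^{\kappa\log\kappa}\le Me^{-\kappa}.
\]

For~\ref{B3}, put $r=\lceil\eta\kappa/a\rceil\ge\eta\kappa^{1-\eta}$. By Lemma~\ref{lem:prune}, at most $a|L(w)|\le a^2\kappa$ colours have an $A$-neighbour in $L(w)$. Fix $r$ of them that lie together in $\sigma\setminus P$ for some $\sigma\in\Omega$. They belong to a set $T\subseteq V_i\setminus S$ of $r$ vertices with no colour in $P$. At most $Z(S\cup T,P)$ members of $\Omega$ contain these $r$ colours, and they contribute at most $M/\ell_T\le Ma^{-4r}$. So the total for~\ref{B3} is at most
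\[
M\left(\frac{ea^2\kappa}{ra^4}\right)^r\le M\left(\frac{e}{\eta a}\right)^r\le Me^{-\eta\kappa^{1-\eta}}.
\]
These three bounds sum to at most $Me^{-\sqrt\kappa}$, as required.

\medskip\noindent\emph{Step 2: a partition of $\Omega$.}
Given $\sigma\in\Omega$, start with $\rho=\tau$ and $F=\varnothing$. While some $x\in R\setminus F$ has $|L_\rho(x)|<k(x)^{2\eta}$, take the first such $x$ in a fixed order, add it to $F$, and add its colour in $\sigma$ to $\rho$. From here on $\rho$ and $F$ denote the final sets.

This procedure looks only at colours that end up in $\rho$. So every member of $\Omega$ containing $\rho$ yields the same $\tau$, $F$ and $\rho$, and the sets $\Omega_\rho=\{\sigma\in\Omega:\rho\subseteq\sigma\}$ partition $\Omega$ as $\rho$ ranges over the possible outputs. Since $G$ is triangle-free, $H$ has no edges between the lists of vertices in $R$. Hence the members of $\Omega_\rho$ are exactly the unions of $\rho$ with an independent transversal, in $A$, of the lists $(L_\rho(x))_{x\in R\setminus F}$.

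Fix a part $\Omega_\rho$ that has a good member, and let $F_0$ be its set of poor vertices. As~\ref{B1} and~\ref{B2} fail,
\[
|F_0|\le\eta\kappa+\frac{\eta\kappa\log\kappa}{\log k_0}\le\frac12\eta\kappa\log\kappa .
\]
Each $x\in F\setminus F_0$ lost more than $k(x)^{2\eta}$ available colours during the procedure, all through $A$-edges to $\rho\setminus\tau$. By Lemma~\ref{lem:prune}\ref{it:degree}, for every layer $V_j$ we therefore have
\[
\sum_{x\in(F\setminus F_0)\cap V_j}k(x)^{2\eta}\le t_j^\eta\,|F\cap V_j|.
\]
Dividing by $t_j^\eta$ and summing over $j$ gives $\sum_{x\in F\setminus F_0}k(x)^\eta\le|F_0|+|F\setminus F_0|$. Every term on the left is at least $2$, so
\[
\sum_{x\in F\setminus F_0}k(x)^\eta\le2|F_0|\le\eta\kappa\log\kappa .
\]
We combine this with~\eqref{eq:Rplus} and with $\log k(x)\le k(x)^\eta$, and add the poor vertices back in, to obtain
\begin{equation}\label{eq:frozen}
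|F\cap R^+|\le2\eta\kappa\qquad\text{and}\qquad\sum_{x\in F\cap R^-}\log k(x)\le2\eta\kappa\log\kappa .
\end{equation}

\medskip\noindent\emph{Step 3: colours for $w$.}
We keep the same part $\Omega_\rho$. Let $K$ be obtained from $L(w)$ by removing
\begin{itemize}
\item the $H$-neighbours of colours of $\rho$ on vertices outside $U(w)$, of which there are at most $h(w)$ by the Fact;
\item the $H$- and $A$-neighbours of colours of $P$ on vertices of $U(w)$, of which there are at most $\kappa^\eta(1+a)\le\eta\kappa$;
\item the $A$-neighbours of colours of $\rho\setminus P$, of which there are at most $\eta\kappa$ because some member of $\Omega_\rho$ fails~\ref{B3}; and
\item the $H$-neighbours of colours of $\rho$ on $F\cap R^+$, of which there are at most $2\eta\kappa$ by~\eqref{eq:frozen}.
\end{itemize}
Then $|K|\ge(1-5\eta)\kappa$ by Lemma~\ref{lem:prune}\ref{it:size}. A colour $c\in K$ has no $A$-neighbour in $\rho$, since $V_i\subseteq U(w)$. Let $T_c$ be the set of vertices whose colour in $\rho$ is $H$-adjacent to $c$. Then $T_c\subseteq F\cap R^-$, and so $T_c\subseteq D(c)$. By the matching condition, the sets $T_c$ are pairwise disjoint.

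Let $Q_c$ be the set of colours in $\bigcup_{x\in R\setminus F}L_\rho(x)$ adjacent to $c$ in $H$ or $A$. Put $p(c')=1/|L_\rho(x)|\le k(x)^{-2\eta}$ if $c'\in L_\rho(x)$ with $x\in R\setminus F$, and $p(c')=0$ for all other colours. Any colour $c'$ of a vertex in $V_j$ has $p(N_A(c'))\le t_j^{\eta}t_j^{-2\eta}\le\eta/2$. Together with the matching condition, this gives $p(Q_c\cap L_\rho(x))\le\eta$ for all $x\in R\setminus F$, and
\begin{equation}\label{eq:load}
\sum_{c\in K}p(Q_c)\le\deg(w)+\eta|K|.
\end{equation}
By Lemma~\ref{lem:avoid}, the proportion $\pi_c$ of members of $\Omega_\rho$ that avoid $Q_c$ is at least $\exp(-p(Q_c)/(1-4\eta))$.

Write $b_T=\prod_{x\in T}k(x)^{-2}$. By~\eqref{eq:frozen}, \eqref{eq:load} and the bound on $\deg(w)$,
\begin{align*}
-\frac1{|K|}\sum_{c\in K}\log(\pi_cb_{T_c})
&\le\frac1{|K|}\left(\frac{(1-20\eta)\kappa\log\kappa+\eta|K|}{1-4\eta}+4\eta\kappa\log\kappa\right)\\
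&\le1+\frac{1-12\eta}{1-5\eta}\log\kappa\le1+(1-7\eta)\log\kappa .
\end{align*}
Jensen's inequality now yields
\begin{equation}\label{eq:coupon}
\sum_{c\in K}\pi_cb_{T_c}\ge(1-5\eta)e^{-1}\kappa^{7\eta}\ge4\kappa^{5\eta}.
\end{equation}

\medskip\noindent\emph{Step 4: filling the hole.}
Consider all pairs $(\sigma,c)$ such that $\sigma$ lies in a part with a good member, $c$ lies in the set $K$ of that part, and $\sigma$ avoids $Q_c$. Give such a pair the weight $b_{T_c}$. If $g$ is the number of good members of $\Omega$, then by~\eqref{eq:coupon} the total weight is at least $4\kappa^{5\eta}g$.

From $(\sigma,c)$ form $\sigma'$ by uncolouring $T_c$ and adding $c$. This is a partial colouring that contains $P\cup\{c\}$ and has set of holes $S'\cup T_c$. The map $(\sigma,c)\mapsto\sigma'$ is injective. Indeed, $c$ is the colour of $w$ in $\sigma'$, the set $T_c$ consists of the holes of $\sigma'$ outside $S$, and the colour in $\sigma$ of each $x\in T_c$ is the unique $H$-neighbour of $c$ in $L(x)$. Therefore
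\[
4\kappa^{5\eta}g\le\sum_{c\in L(w)}\sum_{T\subseteq D(c)}b_T\,Z(S'\cup T,P\cup\{c\}).
\]
We have $\ell_S\le\kappa^{4\eta}\ell_{S'\cup T}$, and by Lemma~\ref{lem:prune}\ref{it:shadow},
\[
\sum_{T\subseteq D(c)}b_T=\prod_{u\in D(c)}\big(1+k(u)^{-2}\big)\le\kappa^\eta.
\]
It follows that $\ell_S\,g$ is at most the first term in the lemma.
\end{proof}

\section{A descent argument}\label{sec:descent}

We now show that $y(S,\varnothing)$ is largest when there are no holes. Otherwise we fill a hole, fix its colour, and maximise again over the possible holes well below it. Lemma~\ref{lem:local} will force the new maximiser to contain such a hole, so that the process never ends.

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Let $S_0$ maximise $y(S,\varnothing)$ over $S\subseteq V(G)$. The empty partial colouring shows that $y(S_0,\varnothing)\ge\ell_{V(G)}$. If $S_0=\varnothing$, then $Z(\varnothing,\varnothing)\ge\ell_{V(G)}$ and we are done. So suppose that $S_0\ne\varnothing$, and put $P_0=\varnothing$ and $B_0=V(G)$.

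For $i=1,2,\dots$ we construct a vertex $w_i$, a colour $c_i\in L(w_i)$ and a set $S_i\subseteq V(G)$. Writing
\[
P_i=\{c_1,\dots,c_i\},\qquad B_i=\{x:k(x)^2\le k(w_i)\},\qquad y_i=y(S_i,P_i),
\]
we require the following for all $i\ge0$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $S_i\cap B_i\ne\varnothing$ and $y_i>0$.
\item\label{C2} $y(S,P_i)\le y_i$ for every $S$ that agrees with $S_i$ outside $B_i$.
\item\label{C3} If $i\ge1$, then $w_i\in B_{i-1}$, the sets $S_i$ and $S_{i-1}$ agree outside $B_{i-1}$, and $y_{i-1}\le k(w_i)^2y_i$.
\end{enumerate}
By~\ref{C3} we have $k(w_{i+1})^2\le k(w_i)$ for $i\ge1$, and $B_0\supseteq B_1\supseteq\cdots$. Hence no infinite sequence of this kind exists, and carrying out the construction gives a contradiction.

The conditions hold for $i=0$. Suppose that they hold up to $i$. Choose $w\in S_i\cap B_i$ with $\kappa=k(w)$ as small as possible, and let $j\le i$ be the largest index with $U(w)\subseteq B_j$. We claim that
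\begin{equation}\label{eq:release}
\sum_{r=j+1}^i\log k(w_r)\le4\kappa^\eta .
\end{equation}
This is trivial if $j=i$. Otherwise some $x\in U(w)$ lies outside $B_{j+1}$, so $\log k(w_{j+1})<2\log k(x)<2\kappa^\eta$. Each later term of the sum is at most half the previous one, which proves~\eqref{eq:release}.

The vertices $w_1,\dots,w_j$ lie outside $B_j$, and hence outside $U(w)$. Also $i-j\le\kappa^\eta$ by~\eqref{eq:release}. So Lemma~\ref{lem:local} applies to $w$, $S_i$ and $P_i$. For $T\subseteq U(w)$, the set $S_i\cup T$ agrees with $S_j$ outside $B_j$. Using $P_j\subseteq P_i$, then~\ref{C2} for $j$, and then~\ref{C3} with~\eqref{eq:release}, we get
\[
y(S_i\cup T,P_i)\le y(S_i\cup T,P_j)\le y_j\le e^{8\kappa^\eta}y_i .
\]
Thus the second term in Lemma~\ref{lem:local} is at most $y_i/2$.

Put $S'=S_i\setminus\{w\}$ and $B=\{x:k(x)^2\le\kappa\}$. Then $B\subseteq B_i$, and $S'\cap B=\varnothing$ by the choice of $w$. For $c\in L(w)$ let
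\[
M_c=\max_{T\subseteq B}y(S'\cup T,P_i\cup\{c\}).
\]
As $D(c)\subseteq B$, Lemma~\ref{lem:local} gives $\sum_{c\in L(w)}M_c\ge2y_i$. On the other hand, by~\ref{C2},
\[
\sum_{c\in L(w)}y(S',P_i\cup\{c\})=y(S',P_i)\le y_i .
\]
Since $|L(w)|\le\kappa^2$, some $c\in L(w)$ satisfies
\begin{equation}\label{eq:gain}
M_c\ge y(S',P_i\cup\{c\})+y_i/\kappa^2 .
\end{equation}
Let $T\subseteq B$ attain $M_c$, and set $w_{i+1}=w$, $c_{i+1}=c$ and $S_{i+1}=S'\cup T$, so that $B_{i+1}=B$. By~\eqref{eq:gain}, $T$ is non-empty and $y_{i+1}\ge y_i/\kappa^2$. This gives~\ref{C1} and~\ref{C3} for $i+1$. The sets that agree with $S_{i+1}$ outside $B$ are exactly the sets $S'\cup T'$ with $T'\subseteq B$, so~\ref{C2} holds by the definition of $M_c$.
\end{proof}

\section{Local list colouring}\label{sec:list}

Write $\Delta_v$ for the largest degree of a neighbour of $v$, with $\Delta_v=0$ if $v$ is isolated. The following is the stronger form of Theorem~\ref{thm:main} promised in the introduction.

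\begin{theorem}\label{thm:mainDP}
For every $\eps>0$ there is $\delta$ such that the following holds. Let $\sH=(L,H)$ be a cover of a triangle-free graph $G$, and write $d_v=\max\{\deg(v),\delta\}$. If
\[
|L(v)|\ge(1+\eps)\frac{d_v}{\log d_v}+\min\{\deg(v),\,\log^*\Delta_v\}
\]
for all $v\in V(G)$, then $G$ has an $\sH$-colouring.
\end{theorem}

\begin{proof}
We may assume that $\eps\le1$. Take $\eta=\eps/50$, so that $(1-20\eta)(1+\eps)>1$, and put $k(v)=\lfloor(1+\eps)d_v/\log d_v\rfloor$. For $\delta$ large enough we have $k_0\le k(v)\le d_v\le(1-20\eta)k(v)\log k(v)$.

Suppose that $v\in V_i$ is a neighbour of $u$ with $u\prec v$. Then $k(v)>k(u)$, so $d_v>\delta$ and $t_i\le k(v)\le\deg(v)\le\Delta_u$. By~\eqref{eq:tower}, this gives $0\le i<\log^*\Delta_u$. Hence $h(u)\le\log^*\Delta_u$. Clearly $h(u)\le\deg(u)$ as well, so Theorem~\ref{thm:technical} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
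Take $\delta$ from Theorem~\ref{thm:mainDP}. A vertex of degree at least $\delta$ meets the condition of that theorem because $\Delta_v\le\Delta$. Any other vertex meets it once $\log^*\Delta\ge(1+\eps)\delta/\log\delta+\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Let $0<\eps<C-1$. A maximum is at least any convex combination of its arguments, so
\[
\max\{Cx,m\}\ge(1+\eps)x+\frac{C-1-\eps}{C}\,m .
\]
By Theorem~\ref{thm:main}, $m_C(\Delta)\le\big\lceil\frac{C}{C-1-\eps}\log^*\Delta\big\rceil$ for large $\Delta$. Letting $\eps\to0$ gives the upper bound. The lower bound follows from Proposition~\ref{prop:necessary} below. For the last assertion, note that~\eqref{eq:old} is the case $C=1+\eps$ and $m=\lceil C\delta/\log\delta\rceil$.
\end{proof}

Theorem~\ref{thm:nested} needs only the case $h=0$ of Theorem~\ref{thm:technical}. The reason is that a vertex of large degree can afford to leave the small colours to others.

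\begin{proof}[Proof of Theorem~\ref{thm:nested}]
We may assume that $\eps\le1$. Take $\eta=\eps/100$, let $\delta$ be large, and put $d_v=\max\{\deg(v),\delta\}$ and $q(v)=\lfloor(1+\eps)d_v/\log d_v\rfloor$. Let $L(v)$ be the set of integers in $(\eps q(v)/8,\,q(v)]$, and let $k(v)=|L(v)|\ge(1-\eps/8)q(v)$. Since $(1-20\eta)(1-\eps/8)(1+\eps)>1$, we have $k(v)\ge k_0$ and $d_v\le(1-20\eta)k(v)\log k(v)$.

Let $G'$ be obtained from $G$ by deleting each edge whose ends have disjoint lists. If $uv\in E(G')$, then $\eps q(v)/8<q(u)$, so $k(v)\le16k(u)/\eps$ and hence $u\not\prec v$. Thus $h$ vanishes on $G'$, and Theorem~\ref{thm:technical} gives a proper $L$-colouring $\varphi$ of $G'$. It is also proper on $G$, and $\varphi(v)\le q(v)$ for all $v$.
\end{proof}

\section{A necessary minimum list size for bipartite graphs}\label{sec:necessary}

The construction in this section is that of Davies, de Joannis de Verclos, Kang and Pirot~\cite[Sec.~7]{DJKP20}. We only adjust its parameters to allow any leading constant, and keep track of the height of the tower.

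\begin{proposition}\label{prop:necessary}
Fix $C\ge1$, let $\Delta$ be sufficiently large, and put $s=\log^*\Delta-\log^*\log^*\Delta-2$. There is a bipartite graph of maximum degree at most $\Delta$, with a list assignment $L$ admitting no proper colouring, such that every vertex $v$ satisfies
\[
|L(v)|=\deg(v)=s\qquad\text{or}\qquad|L(v)|\ge C\frac{\deg(v)}{\log\deg(v)}+s .
\]
\end{proposition}

\noindent
In both cases $|L(v)|\ge C\deg(v)/\log\deg(v)+(1-o(1))\log^*\Delta$. So the additive term in Theorem~\ref{thm:main} is asymptotically optimal, and $m_C(\Delta)>s$.

\begin{proof}
Suppose that we have a bipartite graph with lists admitting no proper colouring, and a set of $b\ge s$ \emph{marked} vertices on one side. Put $N=\lceil e^{2Cb}\rceil+2s$. Take $N$ disjoint copies of the graph, with their lists and marks, and join a new vertex $v$ to all $Nb$ marked vertices. Give $v$ a list of $N$ new colours, and add the $j$th of them to the list of each marked vertex in the $j$th copy. The new graph is bipartite. It has no proper colouring, since giving $v$ its $j$th colour leaves the $j$th copy with its old lists. As $\log(Nb)\ge2Cb$, we have
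\[
C\frac{\deg(v)}{\log\deg(v)}+s\le\frac N2+\frac N2=|L(v)|.
\]
Each marked vertex gains one neighbour and one colour, and the other old vertices keep their degrees and lists.

Start with $s$ isolated marked vertices with empty lists, and apply this operation $s$ times. The marked vertices end with degree and list size $s$. If $b_i$ is their number after $i$ steps, then the maximum degree is $b_s$. Since $s$ is large, $b_{i+1}\le e^{3Cb_i}$, and so $4Cb_{i+1}\le e^{4Cb_i}$. Therefore
\[
\log^*b_s\le s+\log^*(4Cs)\le s+\log^*s+1<\log^*\Delta,
\]
and so $b_s<\Delta$.
\end{proof}

We leave open whether $m_C(\Delta)=(1+o(1))\log^*\Delta$ for every fixed $C>1$. For correspondence colouring, where Corollary~\ref{cor:threshold} holds with the same proof, there is the following obstacle. Let $0<\lambda\le1$ and $\gamma>0$, and suppose that for infinitely many $d$ the graph $K_{d,d}$ has a cover with lists of size at least $\lambda d/\log d$ and no colouring. Put $r=\lceil(C-\lambda+\gamma)d/\log d\rceil$. Apply the operation above, with $s=d$, first $r$ times with the copies of one side marked and then $r$ times with the copies of the other side marked. The copies of the original vertices now have degree $d+r$ and at least $(C+\gamma)d/\log d$ colours, while the maximum degree $\Delta$ satisfies $\log^*\Delta\le(2+o(1))r$. So, for infinitely many $\Delta$, the correspondence analogue of $m_C(\Delta)$ is at least
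\[
\left(\frac{C}{2(C-\lambda+\gamma)}-o(1)\right)\log^*\Delta .
\]
Consequently, improving the constant $C/(C-1)$ in that setting by a factor greater than $2$ would show that $K_{d,d}$ has correspondence chromatic number at most $(1-\Omega(1))d/\log d$. To our knowledge this is open.

\end{document}
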